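\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand\bbZ{\mathbb{Z}}
\newcommand\bbH{\mathbb{H}}
\newcommand\bbD{\mathbb{D}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbE{\mathbb{E}}
\newcommand\calE{\mathcal{E}}
\newcommand\calS{\mathcal{S}}
\newcommand\calG{\mathcal{G}}
\newcommand\ep{\varepsilon}
\newcommand\ind{\mathbf{1}}
\newcommand\SLE{\mathrm{SLE}}
\newcommand\CLE{\mathrm{CLE}}
\newcommand\diam{\operatorname{diam}}
\newcommand\im{\operatorname{Im}}
\newcommand\ii{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Arm exponents of arbitrary colour sequences\\ and their comparison in planar FK-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

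\begin{document}

\maketitle

\begin{abstract}
Gassmann and Manolescu showed that, in critical planar FK-percolation with $1\le q\le 4$, the FKG inequality between one primal and one dual arm loses a polynomial factor. We prove this for any numbers of primal and dual arms, with an explicit exponent. To do so, we compute the arm exponent of every sequence containing both colours and bound the monochromatic exponents from above. We also find two thresholds. Adding an arm to a polychromatic arm event always costs polynomially more than an unconditioned arm if and only if $q<2+\sqrt2$, and the polychromatic exponents are strictly superadditive if and only if $q<3$. The proofs use the recently obtained convergence of the model to $\CLE_\kappa$.
\end{abstract}

\section{Introduction}

FK-percolation with cluster weight $q$ is bond percolation on $\bbZ^2$ in which each configuration receives an additional weight $q$ per cluster. For $1\le q\le4$ the phase transition is continuous and there is a single critical infinite-volume measure \cite{DST}, which we call $\phi$. It is self-dual and satisfies the FKG inequality. We use the parameters
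\[
\kappa=\frac{4\pi}{\arccos(-\sqrt q/2)}\in[4,6],\qquad a=\kappa-4\in[0,2].
\]

Let $\sigma$ be a finite sequence of the colours $1$ (primal) and $0$ (dual). The arm event $A_\sigma(r,R)$ occurs if $[-R,R]^2\setminus(-r,r)^2$ is crossed by vertex-disjoint paths whose colours, read counterclockwise, are given by $\sigma$. The sequence is \emph{polychromatic} if it contains both colours, and \emph{monochromatic} if it is of the form $1^k$ or $0^k$. In estimates on these events, $o(1)$ tends to $0$ as $R/r\to\infty$, uniformly in $r\ge r_0$, where $r_0$ depends only on the number of arms.

Gassmann and Manolescu \cite{GM} proved that, for some $c>0$ and all large $R/r$,
\begin{equation}\label{eq:GM}
\phi[A_{01}(r,R)]\le (r/R)^c\,\phi[A_1(r,R)]\,\phi[A_0(r,R)].
\end{equation}
For $q=1$ this was also shown by Radhakrishnan and Tassion \cite{RT}. The FKG inequality applies just as well to $j$ primal and $k$ dual arms. Our first result quantifies the loss in that generality.

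\begin{theorem}\label{thm:fkg}
Fix $1\le q\le4$ and $j,k\ge1$. Then
\[
\phi[A_{1^j}(r,R)\cap A_{0^k}(r,R)]\le (r/R)^{c_{j,k}+o(1)}\,\phi[A_{1^j}(r,R)]\,\phi[A_{0^k}(r,R)],
\]
where
\[
c_{j,k}=\frac{\big(4+(2j-3)a\big)\big(4+(2k-3)a\big)}{16\kappa}\ \ge\ \frac{(8-\kappa)^2}{16\kappa}>0 .
\]
The exponent is optimal if $j=k=1$, and for all $j,k$ if $q=4$.
\end{theorem}

We derive this from estimates on the individual arm events. Let $I(\sigma)$ and $J(\sigma)$ be the numbers of pairs of cyclically consecutive entries of $\sigma$ that are different and equal, respectively. Set
\[
w(\sigma)=2I(\sigma)+aJ(\sigma),\qquad \chi(w)=\frac{w^2-a^2}{8\kappa}.
\]

\begin{theorem}\label{thm:exponents}
Fix $1\le q\le 4$. For every polychromatic $\sigma$ and every $k\ge1$,
\begin{align}
\phi[A_\sigma(r,R)]&=(r/R)^{\chi(w(\sigma))+o(1)},\label{eq:poly}\\
\phi[A_{1^k}(r,R)]&\ge (r/R)^{\chi(\kappa/2+(k-1)a)+o(1)}.\label{eq:mono}
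\end{align}
\end{theorem}

It is suggested in \cite{GM} that, in general, an arm added to existing arms should be polynomially more expensive than an unconditioned one. When the existing arms have both colours, we can say exactly for which $q$ this is true. Write $\sigma\tau$ for the concatenation of $\sigma$ and $\tau$.

\begin{theorem}\label{thm:thresholds}
Fix $1\le q\le4$. For every polychromatic $\sigma$ and every non-empty $\tau$,
\[
\phi[A_{\sigma\tau}(r,R)]\le (r/R)^{c+o(1)}\,\phi[A_\sigma(r,R)]\,\phi[A_\tau(r,R)],
\]
with $c=(7\kappa-32)/32$ if $\tau$ is monochromatic and $c=(5\kappa-24)/8$ if $\tau$ is polychromatic. Equality holds for $(\sigma,\tau)=(10,1)$ and $(10,01)$, respectively. The first exponent is positive if and only if $q<2+\sqrt2$, and the second if and only if $q<3$.
\end{theorem}

Several special cases were known. The one- and two-arm exponents $\chi(\kappa/2)$ and $\chi(4)$ were announced for all $q\in[1,4]$ in \cite[Section~3.1]{DKLM}, and \cite{Chen} treats $q=4$. They also follow from the convergence to $\CLE_\kappa$ \cite{OAI} combined with \cite{SSW,Wu}. Thus the optimal exponent in \eqref{eq:GM}, which is the case $j=k=1$ of Theorem~\ref{thm:fkg}, is not new. A remark in \cite{GM} indicates how to obtain some positive exponent when $j=1$.

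For site percolation on the triangular lattice, \eqref{eq:poly} is due to Smirnov and Werner \cite{SmW}. There $a=2$, and the order of the colours is irrelevant. Wu \cite{Wu} computed the $\SLE_\kappa$ exponents of three families of sequences, with $J=0,1,2$, and transferred them to $q=2$. The equality cases of Theorem~\ref{thm:thresholds} can be read off from her formulas; what is new is that no other pair does worse. For alternating sequences and $1<q<4$, the lower bound in \eqref{eq:poly} appears in \cite[Theorem~1.4]{Mix}.

As for monochromatic arms in percolation, Beffara and Nolin \cite{BN} placed the $k$-arm exponent between $(k^2-1)/12$ and $((k+1)^2-1)/12$. For $q=1$, \eqref{eq:mono} gives the upper bound $((k+\frac12)^2-1)/12$. The exponent for $k=2$ was computed in \cite{NQSZ}. Cai \cite{Cai} characterised the percolation exponent for $k=3$ as a spectral threshold and outlined an extension to larger $k$.

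Unlike the argument of \cite{GM}, ours goes through the scaling limit. It takes as inputs the convergence theorem of \cite{OAI} and the arm separation of \cite{GMM}, both recent preprints. We cut a polychromatic sequence at two colour changes and explore the two corresponding interfaces. What remains are two independent boundary arm events, and an $\SLE$ martingale expresses the bulk exponent through their exponents. Since the answer cannot depend on where the cut was made, the problem reduces to monochromatic arms along the boundary, which we treat directly. This use of cascade relations goes back to Lawler and Werner \cite{LW}, and the additive form of $w(\sigma)$ is what the quantum gravity rules of Duplantier \cite{Dup} lead one to expect. For \eqref{eq:mono} we construct a submartingale for an exploration that keeps reversing its direction.

\begin{remark}
For $q<4$ we do not determine the monochromatic exponents with $k\ge2$. For this reason alone, $c_{j,k}$ need not be optimal when $q<4$ and $\max(j,k)\ge2$.
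\end{remark}

\noindent\textbf{Organisation of the paper:} Section~\ref{sec:background} lists the results we use. Section~\ref{sec:limit} shows how to count disjoint arms in the scaling limit, and Section~\ref{sec:boundary} treats monochromatic arms along the boundary. The cascade relation is proved in Section~\ref{sec:cascade} and the monochromatic bound in Section~\ref{sec:mono}. The three theorems are deduced in Section~\ref{sec:proofs}.

\section{Background on FK-percolation and its scaling limit}\label{sec:background}

We fix $q\in[1,4]$. The FKG inequality, the spatial Markov property and the comparison between boundary conditions are used freely; see \cite{Gri}. Constants $c,C$ may depend on $q$ and on the sequences considered. We write $B(\zeta,r)$ for Euclidean discs and $B_r=B(0,r)$. Set
\[
b=\frac8\kappa-1,\qquad h(\rho)=\frac{\rho(\rho-a)}{4\kappa}.
\]
Note that $h(0)=0$ and that $h$ is an increasing bijection from $[a,\infty)$ to $[0,\infty)$. Finally, let $\overline\pi_\sigma(\ep)$ and $\underline\pi_\sigma(\ep)$ be the upper and lower limits of $\phi[A_\sigma(\ep N,N)]$ as $N\to\infty$.

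\medskip
\noindent\textbf{Cells.} Tile the plane with an octagon for each vertex and each face of $\bbZ^2$, and a square for each edge. Vertex cells have colour $1$ (open), face cells have colour $0$, and edge cells are coloured by the configuration. Arms are then disjoint monochromatic paths of cells. The two colours are separated by disjoint simple loops, the interfaces. By Menger's theorem, the maximal number of disjoint open crossings of a quad or an annulus is the minimal number of open cells met by a curve separating its two ends.

\medskip
\noindent\textbf{Crossing estimates.} The RSW estimates of \cite{DST} bound the crossing probabilities of rectangles of given shape away from $0$ and $1$, uniformly in boundary conditions at macroscopic distance. They imply mixing: conditioning on the outside of $B_{2r}$ changes the probability of an event in $B_r$ by a bounded factor. For $q<4$ we also have the \emph{strong RSW estimate} \cite[Theorem~1.2]{DMT}: any discrete quad of bounded modulus is crossed with probability at least $c$, whatever its boundary conditions.

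\medskip
\noindent\textbf{Arm separation.} Let $\sigma$ be polychromatic. Given $A_\sigma(r,R)$, the arms are well separated at both ends with probability at least $c$; see \cite{DMT} for $q<4$ and \cite{GMM} for all $q\le 4$. By RSW one may then, at a constant cost, prolong the arms and attach branches of the same colour to them, along prescribed disjoint tubes of macroscopic width. In particular,
\begin{equation}\label{eq:QM}
\phi[A_\sigma(r,R)]\asymp\phi[A_\sigma(r,m)]\,\phi[A_\sigma(m,R)],\qquad r_0\le r\le m\le R.
\end{equation}

\medskip
\noindent\textbf{Five and six arms.} For $q<4$,
\begin{equation}\label{eq:56}
\begin{aligned}
\phi[A_{10101}(r,R)]&\asymp (r/R)^2,\\
\phi[A_\sigma(r,R)]&\le C(r/R)^{2+c}\quad\text{for }\sigma\in\{101010,\,011011,\,100100\}.
\end{aligned}
\end{equation}
The first estimate is proved in \cite{DMT}, and the second follows from it in the usual way. Indeed, three consecutive crossing interfaces and the two sectors between them can be explored and provide five arms. The sixth arm must cross the remaining region, where by strong RSW it is blocked at each dyadic scale with probability at least $c$.

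\medskip
\noindent\textbf{The scaling limit.} Let $\Gamma^\delta$ be the family of all interfaces under $\phi$, scaled by $\delta$.

\begin{theorem}[{\cite[Theorem 1.1(ii)]{OAI}}]\label{thm:CI}
For $1\le q\le4$, $\Gamma^\delta$ converges in law as $\delta\to0$ to the nested whole-plane $\CLE_\kappa$, denoted $\Gamma$. Two families are $\ep$-close if their loops of spherical diameter above $\ep$ can be matched so that matched loops are $\ep$-close as curves.
\end{theorem}

For $q=4$ see also \cite{ADHLM}. By self-duality, the colouring of the sides of the loops converges to a fair choice independent of $\Gamma$. The family $\Gamma$ is locally finite and no arc of it runs along another. For $\kappa=4$ the loops are simple and disjoint, and in a domain they avoid the boundary. As recalled in the introduction, Theorem~\ref{thm:CI} and \cite{SSW} give
\begin{equation}\label{eq:onearm}
\phi[A_1(r,R)]=(r/R)^{\chi(\kappa/2)+o(1)}.
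\end{equation}

\medskip
\noindent\textbf{Dobrushin configurations.} Let $x,y$ be prime ends of a simply connected domain, splitting its boundary into a wired and a free arc. The \emph{Dobrushin configuration} consists of a chordal $\SLE_\kappa$ between $x$ and $y$, called the interface, and of independent nested $\CLE_\kappa$ in the components of its complement. If $x=y$ and the free arc is empty, it is a $\CLE_\kappa$. By reversibility \cite{Zhan,MS}, the interface may be explored from either end.

Let $\kappa>4$ and let $v$ be on the wired arc. The \emph{exploration from $x$ to $v$} follows the interface until it separates $y$ from $v$. It then runs, in order, along the loops touching the boundary arc between the point of separation and $v$. This path is an $\SLE_\kappa(\kappa-6)$ with force point $y$. At any stopping time, the unexplored component adjacent to $v$ carries a Dobrushin configuration whose free arc lies between the tip and the force point. The components cut off by the wired side of the path carry independent $\CLE_\kappa$. See \cite{She,MSW}.

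Almost surely no curve visits a given boundary point other than $x$ and $y$. By local finiteness and conformal invariance, there is therefore $s_0>0$ with the following property. In $\bbD$ or $\bbH$, if a boundary point $v$ is at distance $d$ from $\{x,y\}$, then
\begin{equation}\label{eq:shield}
\bbP[\text{some curve meets both }B(v,s_0d)\text{ and }B(v,d/2)^c]\le\tfrac14 .
\end{equation}

\medskip
\noindent\textbf{Flower domains.} Reveal all maximal arcs of loops that avoid $B_1$ and meet $B_2^c$. The \emph{flower domain} $D$ is the component of the origin in $B_2$ minus these arcs. Define $D^\delta$ from $\Gamma^\delta$ in the same way, as in \cite{DM,GM}. By RSW, each of the following events has positive probability.
\begin{itemize}
\item $H_1$: no arc crosses $B_2\setminus B_1$, and the boundary of $D$ is primal.
\item $H_2$: exactly two arcs cross $B_2\setminus B_1$. They lie in $\{|\im\zeta|<\frac1{10}\}$, one on each side of the origin, and their primal sides face the upper region between them. We call $x,y$ their endpoints on $\partial B_1$.
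\end{itemize}
Given the revealed arcs, $D$ carries a $\CLE_\kappa$ on $H_1$, and a Dobrushin configuration on $H_2$, whose interface we call $\gamma$. This is the Markov property of partially explored $\CLE_\kappa$ \cite{AMY}; it applies to $\Gamma$ after conditioning on a large loop.

\section{Disjoint arms in the scaling limit}\label{sec:limit}

Whenever we let $\delta\to0$, we pass to a subsequence and use Skorokhod's theorem. Thus $\Gamma^\delta\to\Gamma$ almost surely, jointly with the indicators of countably many events of our choice. The first lemma is an argument of Camia and Newman \cite{CN}; see \cite{KL} for its use in FK-percolation. Different arcs are understood to have disjoint time intervals, and to pass through a point at an interior time.

\begin{lemma}[Contacts]\label{lem:contact}
Almost surely, no three arcs of $\Gamma$ pass through a point of $B_3$. If two arcs pass through $\zeta\in B_3$, then for small $\delta$ their discrete versions border a common cell at distance $o(1)$ from $\zeta$.
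\end{lemma}

\begin{proof}
There is nothing to prove for $q=4$. For $q<4$, consider the event that one of the three six-arm patterns of \eqref{eq:56} crosses $B(\zeta,\eta)\setminus B(\zeta,s)$ for some $\zeta\in B_3$. By a union bound its probability is at most $C_\eta s^c$ for small $\delta$. Include these events, for dyadic $s$ and $\eta$, in the coupling. Then almost surely, for every $\eta$, there is an $s$ for which the event fails for all small $\delta$.

Three arcs through a point would give six alternating arms. Two arcs through $\zeta$ give four interfaces crossing such an annulus, and there can be no others. The region between the two arcs meets the annulus in two sectors of the same colour. If the arcs bordered no common cell there, each of these sectors would contain two disjoint arms by Menger's theorem. This would give the pattern $011011$ or $100100$.
\end{proof}

Call $U$ an \emph{explored domain} if it is $D$ on $H_1$, or a component of $D\setminus\gamma$ on $H_2$. Accordingly, let $U^\delta$ be $D^\delta$, or the part of $D^\delta$ on the same side of $\gamma^\delta$ as $U$. Seen from a point of $U$, $U^\delta\to U$ in the Carath\'eodory sense. So any conformal map $\psi:U\to\bbH$ is a locally uniform limit of conformal maps $\psi^\delta:U^\delta\to\bbH$.

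For $0<z<1$ let $Q_z=\{\zeta\in\overline\bbH: z<|\zeta|<1\}$. Its \emph{ends} are the two semicircles and its \emph{sides} are the two real segments. A \emph{word} is a non-empty sequence that begins and ends with the same colour.

\begin{lemma}\label{lem:transfer}
For each word $\tau$ there is a non-decreasing function $p_\tau:(0,1)\to[0,1]$ with the following property. Let $U$ be an explored domain whose boundary has the colour with which $\tau$ begins, and let $U$, $\psi$ and $z$ be determined by $(D,\gamma)$. Then the event that $(\psi^\delta)^{-1}(Q_z)$ contains disjoint end-to-end paths with colours $\tau$, in this order, converges almost surely. The limit depends only on the loops in $U$, and has conditional probability $p_\tau(z)$ given $(D,\gamma)$.
\end{lemma}

The paths may use the cells along $\partial U^\delta$. The function $p_\tau$ is unchanged if $\tau$ is reversed or its colours are swapped. We set $p_\tau(z)=1$ for $z\ge1$.

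\begin{proof}
Suppose that the boundary is primal. For a $\CLE_\kappa$ in $\bbH$, call \emph{strands} the maximal arcs of loops in $Q_z$, together with the two sides. Let $\ell_0,\dots,\ell_m$ be the strands that join the two ends, in order, so that $\ell_0$ and $\ell_m$ are the sides. A \emph{chain} is a sequence of strands in which each meets the next. Let $N_i-1\in\{0,1,\dots,\infty\}$ be the least number of intermediate strands in a chain from $\ell_{i-1}$ to $\ell_i$ lying between the two. We define $p_\tau(z)$ as the probability that $\tau$ is a subsequence of $1^{N_1}0^{N_2}\cdots1^{N_m}$.

Two properties hold almost surely.
\begin{enumerate}
\item[(a)] Neither $z$ nor $1$ is a local extremum of $|\zeta|$ along a loop.
\item[(b)] Two strands whose closures meet also meet in $Q_z$.
\end{enumerate}
By scale invariance it suffices to see that each configuration has only countably many bad radii. For (a) this holds for any continuous curve. For (b), fix two rational times on loops and a direction of travel from each. Consider the set of radii at which the two curves first hit the circle at the same point, or at which the first curve does so on $\mathbb R$. A radius violating (b) belongs to such a set and is isolated in it from one side. There are countably many such radii.

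By Beurling's estimate, the images under $\psi^\delta$ of converging loops of $U^\delta$ are equicontinuous. No loop of $\Gamma$ other than those bounding $U$ runs along $\partial U$. Hence the image converges to $\psi\circ\ell$ if the limiting loop $\ell$ meets $U$, and shrinks to a point otherwise. The images of small loops and of cells shrink to points too. By (a), the macroscopic discrete strands converge one-to-one to the strands of the limit. In particular, for small $\delta$ the discrete crossing strands cut $Q_z$ into $m$ sectors of alternating colours, and every crossing has the colour of its sector. It remains to show that the maximal number $N_i^\delta$ of disjoint crossings of sector $i$ tends to $N_i$.

Suppose that $N_i^\delta\le n$ along a subsequence. By Menger's theorem, some curve from $\ell^\delta_{i-1}$ to $\ell^\delta_i$ meets the crossing cluster of the sector in at most $n$ cells. Each of the at most $n-1$ pieces between these cells lies in a hole of the cluster, and can be replaced by the strand bounding that hole. Pass to the limit and discard the strands that shrink to points. By (b) we obtain a chain, so $N_i\le n$.

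Conversely, take a chain with $n-1$ intermediate strands. The loops of $U$ touch $\partial U$ only at points of arcs of $\Gamma$, so Lemma~\ref{lem:contact} applies to each of the $n$ junctions and provides a common cell there. Every crossing of the sector uses one of these cells, so $N_i^\delta\le n$ for small $\delta$.

Finally, $p_\tau$ is non-decreasing because the discrete events increase with $z$.
\end{proof}

\section{Monochromatic arms along the boundary}\label{sec:boundary}

For $k\ge2$, let $P_k(z)$ be the probability that, for a $\CLE_\kappa$ in $\bbH$, no chain of at most $k-2$ outermost loops connects $(-\infty,0]$ to $[z,1]$.

\begin{proposition}\label{prop:boundary}
For $k\ge2$, both $P_k(z)$ and $p_{1^k}(z)$ equal $z^{h((k-1)a)+o(1)}$ as $z\to0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the two functions are comparable.} Work on $H_1$, with $\psi^\delta$ determined by $D^\delta$. If $Q_z$ has no $k$ disjoint open crossings, some curve between its sides meets at most $k-1$ open cells. Its first and last cells are open, so it enters at most $k-2$ outermost loops. In the limit these form a chain from $[-1,-z]$ to $[z,1]$. Hence $P_k\le p_{1^k}$. For $\kappa=4$ we have $P_k=1$, and the proof is complete. Assume from now on that $\kappa>4$.

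Let $z<1/16$. Ask for $k$ disjoint open paths from $(z/3,2z/3)$ to $\{|\zeta|=4z\}$, and for $k$ disjoint open paths between the two sides within $\{2z<|\zeta|<3z\}$. Ask also for the two families obtained by the inversion $\zeta\mapsto z/\bar\zeta$. Each path can be confined to a tube of bounded modulus. So by strong RSW this increasing event has probability at least $c$, uniformly in $D^\delta$ and $z$, for small $\delta$.

Suppose that it occurs together with $k$ disjoint open crossings of $Q_z$. After removing any $k-1$ cells, one path from each of the five families survives, and these connect $(z/3,2z/3)$ to $(3/2,3)$. By Lemma~\ref{lem:contact}, the limit then has no chain of at most $k-2$ loops from $(-\infty,0]$ to $[z,1]$. Applying the FKG inequality in $D^\delta$ and averaging over $D^\delta$, we get $P_k\ge c\,p_{1^k}$. This way of gluing disjoint arms is taken from \cite{BN}.

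\emph{Step 2: a recursion.} Run the exploration from $0$ to $\infty$ along the loops touching $(-\infty,0]$. Let $F_z$ be the event that it avoids $[z,1]$. On $F_z$, the complementary component $U'$ adjacent to $[z,1]$ carries an independent $\CLE_\kappa$. It is bounded by a real segment and by an arc covered by $(-\infty,0]$ and the explored loops. Map $U'$ to $\bbH$ so that this arc goes to $(-\infty,0]$ and $[z,1]$ goes to $[z',1]$. A shortest chain from $(-\infty,0]$ to $[z,1]$ consists of one explored loop followed by a shortest chain in $U'$. Therefore
\[
P_2=1,\qquad P_{k+1}(z)=\bbE[\ind_{F_z}P_k(z')].
\]
By induction and the continuity of $h$, it suffices to prove that
\begin{equation}\label{eq:step}
\bbE[\ind_{F_z}\,(z')^{h(\rho)}]=z^{h(\rho+a)+o(1)}\qquad\text{for every }\rho\ge a.
\end{equation}

\emph{Step 3: proof of \eqref{eq:step}.} Let $g_t$ be the chordal Loewner maps, $W_t$ the driving function, $O_t\le W_t$ the force point and $X_t=g_t(z)$. With $\mathsf B$ a Brownian motion,
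\[
dW=\sqrt\kappa\,d\mathsf B+\frac{\kappa-6}{W-O}\,dt,\quad dO=\frac{2\,dt}{O-W},\quad dX=\frac{2\,dt}{X-W},\quad d\log g_t'(z)=\frac{-2\,dt}{(X-W)^2}.
\]
By It\^o's formula,
\[
M_t=g_t'(z)^{h(\rho)}(X_t-W_t)^{\rho/\kappa}(X_t-O_t)^{\rho(\kappa-6)/(2\kappa)}
\]
is a local martingale up to the time $T_z$ at which $z$ is swallowed. Since $\kappa\le6$, we have $M_t\le(X_t-W_t)^{\rho a/(2\kappa)}$, with equality at $t=0$. Note also that $h(\rho)+\rho a/(2\kappa)=h(\rho+a)$, and that $g_t'$ is increasing and at most $1$ on the real line to the right of the hull.

For the upper bound, fix $\eta\in(0,1)$ and let $T$ be the first time at which $X-W=z^\eta$. The drift of $X-W$ is non-negative, so $\bbP[T\wedge T_z>z^\eta]\le C\exp(-cz^{-\eta})$. The same bound holds for the probability that the hull leaves $B_{1/2}$ by time $z^\eta$, because $W$ is a linear combination of $\mathsf B$ and a Bessel process. Outside these two events, $F_z$ forces $T<T_z$, and $X_T-O_T\le C$. Let $\xi$ be the image under $g_T$ of the rightmost real point of the hull. Monotonicity of extremal distance gives
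\[
z'\le\frac{X_T-\xi}{g_T(1)-\xi}\le Cz\,g_T'(z),\qquad\text{so}\qquad (z')^{h(\rho)}\le Cz^{h(\rho)-\eta\rho/\kappa}M_T .
\]
Since $\bbE[M_T\ind_{T<T_z}]\le M_0$ and $\eta$ is arbitrary, the upper bound follows.

For the lower bound, let $T$ be the first time at which $X-W=4/s_0$. The martingale is bounded up to $T\wedge T_z$ and vanishes at $T_z$, so
\[
\bbE[g_T'(z)^{h(\rho)}\ind_{T<T_z}]\ge cz^{\rho a/(2\kappa)}.
\]
By \eqref{eq:shield}, with conditional probability at least $3/4$ the image of the rest of the exploration avoids $B(X_T,4)$. In that case $F_{2z}$ occurs, because $g_T(1)-X_T\le1$. By Schwarz reflection and Koebe's distortion theorem in this disc,
\[
(2z)'\ge c\,\frac{g_T(2z)-X_T}{g_T(1)-X_T}\ge cz\,g_T'(z).
\]
This proves the lower bound in \eqref{eq:step} at $2z$.
\end{proof}

\section{A cascade relation}\label{sec:cascade}

In this section $\sigma=\tau_1\tau_2$, where $\tau_1$ is a word beginning with $1$ and $\tau_2$ is a word beginning with $0$. We work on $H_2$, conditionally on $(D,x,y)$, and constants may depend on this triple.

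Let $v_1$ and $v_2$ be the prime ends at which the positive and negative imaginary half-axes first meet $\partial D$. The \emph{marked points} are $x$, $y$ and those $v_i$ for which $\tau_i$ has length at least $2$. Products over $i$ run over the latter indices only.

We explore $\gamma$ in stages. In stage $n\ge1$, we advance one end until it hits $\overline B_{e^{-n}}$, and then do the same with the other end. Let $D_t$ be the unexplored component of the origin. Let $g_t:D_t\to\bbD$ be conformal with $g_t(0)=0$, where time is chosen so that $g_t'(0)=e^tg_0'(0)$. We also write $x,y,v_i$ for the arguments of the images of the two tips and of $v_i$, and set $Z_i=|(g_t\circ g_0^{-1})'(g_0(v_i))|$. While the end $x$ grows, and until two marked points collide, we have \cite{SchW}
\begin{equation}\label{eq:radial}
\begin{gathered}
dx=\sqrt\kappa\,d\mathsf B+\frac{\kappa-6}2\cot\frac{x-y}2\,dt,\qquad du=\cot\frac{u-x}2\,dt\quad\text{for }u\in\{y,v_1,v_2\},\\
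d\log Z_i=-\frac{dt}{2\sin^2((x-v_i)/2)}.
\end{gathered}
\end{equation}
While the other end grows, $x$ and $y$ exchange roles.

Let $\calE_n$ be the event that stage $n$ is completed without collision, and let $Z_{i,n}$ be the value of $Z_i$ at that time. Let $\calS_n\subset\calE_n$ be the event that the images of the marked points are then at mutual distances at least $c_0$. Here $c_0>0$ is a small universal constant, fixed in the proof of Proposition~\ref{prop:comparison}.

\begin{lemma}\label{lem:moments}
Let $\rho_i\ge a$ if $v_i$ is marked and $\rho_i=0$ otherwise, and let $\alpha=\chi(4+\rho_1+\rho_2)$. With $s(u,u')=|\sin\frac{u-u'}2|$, the process
\[
M_t=e^{\alpha t}\,s(x,y)^b\,s(v_1,v_2)^{\rho_1\rho_2/(2\kappa)}\prod_iZ_i^{h(\rho_i)}\big(s(x,v_i)\,s(y,v_i)\big)^{\rho_i/\kappa}
\]
is a martingale, if it is set to $0$ from the first collision on. Moreover,
\begin{equation}\label{eq:moments}
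\bbE\Big[\ind_{\calS_n}\prod_iZ_{i,n}^{h(\rho_i)}\Big]\le Ce^{-\alpha n},\qquad
\bbE\Big[\ind_{\calE_n}\prod_iZ_{i,n}^{h(\rho_i)}\Big]\ge ce^{-\alpha n}.
\end{equation}
\end{lemma}

\begin{proof}
This is a product martingale of the type found in \cite{SchW}. It is symmetric in $x$ and $y$, so assume that $x$ grows. Put $k_0=\cot\frac{x-y}2$, $k_i=\cot\frac{x-v_i}2$ and $\Sigma=bk_0+\sum_i\rho_ik_i/\kappa$. For two marked points $u,u'$ other than $x$, the addition formula for the cotangent gives
\[
d\log s(u,u')=-\tfrac12\big(1+\cot\tfrac{x-u}2\cot\tfrac{x-u'}2\big)\,dt.
\]
Hence the drift of $M$, divided by $M$, is
\begin{multline}\label{eq:drift}
\alpha+\frac\kappa8\Sigma^2+\frac{\kappa-6}4k_0\Sigma-\frac{\kappa b}8(1+k_0^2)+\frac b2k_0^2-\frac{\rho_1\rho_2}{4\kappa}(1+k_1k_2)\\
-\sum_i\Big[\Big(\frac{h(\rho_i)}2+\frac{\rho_i}8\Big)(1+k_i^2)+\frac{\rho_i}{2\kappa}(1+k_0k_i-k_i^2)\Big].
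\end{multline}
The coefficients of $k_0^2$ and $k_0k_i$ vanish by the choice of $b$, and that of $k_i^2$ by the choice of $h$. The terms in $k_1k_2$ cancel. The constant term is $\alpha-\chi(4+\rho_1+\rho_2)=0$.

At a collision $M$ tends to $0$. Indeed, the only marked pairs whose factor can have exponent $0$ occur for $\kappa=4$, and then no collision happens before $x$ and $y$ meet. Also $M_t\le e^{\alpha t}$, so $M$ is a martingale. At the end of stage $n$ we have $e^t\asymp e^n$ by Koebe's theorem. The sine factors are at most $1$, and are bounded below on $\calS_n$. Optional stopping gives \eqref{eq:moments}.
\end{proof}

The next lemma converts the derivative $Z$ into the size of a half-annulus. It will also serve in Section~\ref{sec:mono}, so we state it for a general exploration of $D$.

\begin{lemma}\label{lem:corridor}
For every $K\ge1$ there is $C_1$, independent of $D$, such that the following holds for $\ep<C_1^{-2}$. Let $D'\subset D$ be a simply connected domain that carries a Dobrushin configuration and contains $B_\ep$ and a neighbourhood of a prime end $v$ of $D$. Define $g:D'\to\bbD$ and the derivative $Z$ at $v$ as above. Let $d$ be the distance from $g(v)$ to the images of the two tips. Assume that one tip lies on $\partial B_\ep$ and has its image within $4d$ of $g(v)$.

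Then, with probability at least $3/4$, the interface leaves a component $U$ adjacent to $v$ which admits a conformal map $\psi:U\to\bbH$ with the following property. Every crosscut of $D'$ that lies in $\{C_1\ep\le|\zeta|\le1/C_1\}$ and separates $v$ from $0$ is mapped by $\psi$ into $Q_{KZ}$, and separates its ends.
\end{lemma}

\begin{proof}
Let $S$ be the component of $D'\setminus\overline B_{1/2}$ adjacent to $v$. We first show that $\diam g(S)\ge cZ$. As $Z\le1$, we may assume that $\diam g(S)\le1/2$. Then the Green function $G_{D'}(0,\cdot)=-\log|g|$ is at most $C\diam g(S)$ on $S$. Since $G_D(0,\cdot)\ge\log2$ on $\partial B_{1/2}$, the maximum principle gives $G_{D'}(0,\cdot)\le C\diam g(S)\,G_D(0,\cdot)$ on $S$. Comparing normal derivatives at $v$, in the coordinate $g_0$, proves the claim.

Let $\Xi$ be a crosscut as in the statement. Its extremal distances to $S$ and to $B_\ep$ are at least $\frac1{2\pi}\log(C_1/2)$. As $g(\Xi)$ separates $g(S)$ from $0$, its diameter is at least $cZ$, and at least $c|\zeta-g(v)|$ for every $\zeta\in g(\Xi)$. Recall that two connected subsets of $\bbD$ are at bounded extremal distance if their distance is at most a constant times the smaller of their diameters.

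Fix a large $K'$. If $g(\Xi)$ came within $K'Z$ of $g(v)$, it would be at bounded extremal distance from $g(S)$. If it reached distance $d/K'$ from $g(v)$, it would be at bounded extremal distance from $g(B_\ep)$, which joins $0$ to the image of a tip. So for $C_1$ large,
\[
g(\Xi)\subset\{K'Z<|\zeta-g(v)|<d/K'\}.
\]
By \eqref{eq:shield}, with probability at least $3/4$ the image of the interface avoids $B(g(v),s_0d)$. Choose $\psi$ so that $\psi\circ g^{-1}$ vanishes at $g(v)$, has derivative of modulus $1/d$ there, and has its pole outside this disc. For $K'$ large, reflection and Koebe's distortion theorem give the conclusion.
\end{proof}

\begin{proposition}\label{prop:comparison}
For almost every $(D,x,y)$ there are $K,C$ such that, for all large $n$,
\[
\frac1C\,\overline\pi_\sigma(e^{-n})\le\bbE\Big[\ind_{\calS_n}\prod_ip_{\tau_i}(KZ_{i,n})\Big]\le\bbE\Big[\ind_{\calE_n}\prod_ip_{\tau_i}(KZ_{i,n})\Big]\le C\,\underline\pi_\sigma(e^{-n}).
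\]
\end{proposition}

\begin{proof}
Put $\ep=e^{-n}$ and $\pi^\delta=\phi[A_\sigma(\ep/\delta,1/\delta)]$. We take limits along meshes for which $\pi^\delta$ tends to $\overline\pi_\sigma(\ep)$ or to $\underline\pi_\sigma(\ep)$, as required. The two lattice estimates below hold conditionally on $D^\delta$, uniformly. Testing against continuous functions of the flower domain, we see that in the limit they hold conditionally on almost every $(D,x,y)$.

\emph{The first inequality.} Let $\calG$ be the following event.
\begin{itemize}
\item Outside $B_{1/2}$, the interface $\gamma^\delta$ stays in $\{|\im\zeta|\le\frac15\}$. Inside $B_{2\ep}$, it stays in $\{|\im\zeta|\le\frac\ep{10}\}$. Its two ends first enter $B_\ep$ on opposite sides of the origin.
\item On the wired side of $\gamma^\delta$, disjoint paths with colours $\tau_1$, in this order, join $B(\frac{3\ii}4,\frac1{10})$ to $B(\frac{\ep\ii}2,\frac\ep{10})$. On the free side, paths with colours $\tau_2$ join the mirror images of these discs.
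\end{itemize}
We claim that $\phi[\calG\mid D^\delta]\ge c\pi^\delta$. By mixing and arm separation, with probability at least $c\pi^\delta$ there are well-separated arms from $\partial B_{4\ep}$ to $\partial B_{1/4}$. Prolong them to the four discs. To the first and last arms of $\tau_1$, attach open branches that run just above the real axis. Join the two inner branches across $B_{2\ep}$. Continue the two outer branches through all of $D^\delta$ within $\{\frac1{10}<\im\zeta<\frac15\}$; the boundary of $D^\delta$ is wired there, which only helps. Do the same with dual branches of $\tau_2$ below the axis. The interface is trapped between the resulting open and dual paths, and the claim follows.

Now consider the limit of $\calG$, and suppose that $v_1$ is marked. The points $\zeta=3\ii/4$ and $\zeta'=\ep\ii/2$ lie in the same component $U_1$ of $D\setminus\gamma$. Otherwise a crosscut of vanishing diameter would separate them on the wired side of $\gamma^\delta$. By Lemma~\ref{lem:contact} a single cell would then separate the two discs, although two disjoint paths join them.

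The component $\Omega$ of $D\cap\{|\cdot|>\frac12,\ \im>\frac15\}$ containing $\zeta$ avoids $\gamma$ and contains a neighbourhood of $v_1$. So $v_1$ is not disconnected from the origin. The same holds for $v_2$, and $\calE_n$ occurs. A Brownian motion from $0$ has a uniformly positive probability of going to $\pm\frac32\ep\ii$ and then following the circle of radius $\frac32\ep$, to the left or to the right, across the thin strip. Hence each side of each of the two explored curves has harmonic measure bounded below. This gives $\calS_n$, for a suitable $c_0$.

Let $D'$ be the unexplored domain after stage $n$. Then
\[
G_{U_1}(\zeta,\zeta')\le G_{D'}(\zeta,\zeta')\le CG_{D'}(\zeta,0)\le C'Z_{1,n}.
\]
The second inequality is Harnack's, in $B_\ep$. The third is the Hopf lemma for the positive harmonic function $G_{D'}(\cdot,0)$, in the fixed domain $g_0(\Omega)$. Map $U_1$ to $\bbH$ with $\zeta'\mapsto\ii$ and $\zeta\mapsto\ii t$, $t<1$. Then $2t\le G_{U_1}(\zeta,\zeta')$. The two discs have bounded hyperbolic diameter in $U_1$, so the paths cross the half-annulus with radii $Ct$ and $1/C$. By Lemma~\ref{lem:transfer}, this has conditional probability at most $p_{\tau_1}(KZ_{1,n})$ given $\gamma$, for some constant $K\ge1$. The free side is treated in the same way, and the two sides are independent given $\gamma$. This proves the first inequality.

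\emph{The last inequality.} On $\calE_n$ both tips lie on $\partial B_\ep$, so Lemma~\ref{lem:corridor} applies at each marked $v_i$. Combine it with Lemma~\ref{lem:transfer}. With conditional probability at least $\frac12\prod_ip_{\tau_i}(KZ_{i,n})$, for small $\delta$ the preimage of $Q_{KZ_{i,n}}$ is crossed by disjoint paths with colours $\tau_i$, for each marked $v_i$.

Among the arcs of $\partial B_{1/C_1}$ that separate $v_i$ from $0$ in $D'$, take the one nearest to $v_i$. Among those of $\partial B_{C_1\ep}$, take the one nearest to $0$. The paths cross both arcs, so they contain crossings of $B_{1/C_1}\setminus B_{C_1\ep}$ in the same order. If $\tau_i$ has length $1$, its arm is provided by the corresponding side of $\gamma^\delta$. The two families lie on opposite sides of $\gamma^\delta$, so the annulus is crossed by arms with colours $\sigma$. By mixing and \eqref{eq:QM}, this has probability at most $C\pi^\delta$ given $D^\delta$.
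\end{proof}

We now fix one triple $(D,x,y)$ for which Proposition~\ref{prop:comparison} holds for all $\tau_1,\tau_2$. By \eqref{eq:QM}, $\overline\pi_\sigma$ is submultiplicative up to a constant, and by the proposition $\underline\pi_\sigma\asymp\overline\pi_\sigma$. Hence there is a number $\alpha_\sigma$, finite by RSW, such that
\begin{equation}\label{eq:exists}
\underline\pi_\sigma(\ep)=\ep^{\alpha_\sigma+o(1)}\qquad\text{and}\qquad\overline\pi_\sigma(\ep)=\ep^{\alpha_\sigma+o(1)}.
\end{equation}
We use this to show that the boundary exponents exist as well.

\begin{lemma}\label{lem:tauber}
For every word $\tau$ of length at least $2$, there is $\rho(\tau)\ge a$ such that $p_\tau(z)=z^{h(\rho(\tau))+o(1)}$ as $z\to0$.
\end{lemma}

\begin{proof}
We may assume that $\tau$ begins with $1$. Take $\tau_1=\tau$ and $\tau_2=0$, and write $p=p_\tau$ and $Z_n=Z_{1,n}$. Define $\Lambda$ on $[0,\infty)$ by $\Lambda(h(\rho))=\chi(4+\rho)$ for $\rho\ge a$. This function is continuous and unbounded, with a positive derivative on $(0,\infty)$. Proposition~\ref{prop:comparison} and \eqref{eq:moments} give $\alpha_\sigma\ge\Lambda(0)$, so $\alpha_\sigma=\Lambda(\beta)$ for some $\beta\ge0$. We show that $p(z)=z^{\beta+o(1)}$.

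\emph{Upper bound.} Let $0<\beta'<\beta$. Stop the martingale $M$ with $h(\rho_1)=\beta'$ when $Z_1$ reaches $z$. This happens, unless there is a collision first, within a bounded time, because $Z_1\le e^{-t/2}$. If it happens during stage $n+1$, then $\calE_n$ occurs, $Z_n\ge z$ and $M\le Ce^{n\Lambda(\beta')}z^{\beta'}$. Hence
\[
M_0\le Cz^{\beta'}\sum_{n\ge0}e^{n\Lambda(\beta')}\,\bbP[\calE_n,\ Z_n\ge z].
\]
By Proposition~\ref{prop:comparison} and monotonicity, $p(z)\,\bbP[\calE_n,Z_n\ge z]\le e^{-n\Lambda(\beta)+o(n)}$ uniformly in $z$. Multiplying the display by $p(z)$, we obtain
\begin{equation}\label{eq:pupper}
p(z)\le C_{\beta'}z^{\beta'}\qquad\text{for all }z>0\text{ and }0<\beta'<\beta.
\end{equation}

\emph{Lower bound.} Suppose that $p(z)\le z^{\beta+\eta}$ for some $\eta>0$ and arbitrarily small $z$. Write $Y=KZ_n$. We will find $c>0$ and arbitrarily large $n$ with
\[
\bbE[\ind_{\calS_n}p(Y)]\le Ce^{-n(\Lambda(\beta)+c)},
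\]
which contradicts Proposition~\ref{prop:comparison} and \eqref{eq:exists}.

If $\beta=0$, choose $0<\lambda<\Lambda(1)-\Lambda(0)$ and $n$ with $z\asymp e^{-\lambda n}$. Then apply \eqref{eq:moments} to the bound $p(Y)\le z^\eta+Y/z$.

If $\beta>0$, let $\lambda=\Lambda'(\beta)$, and take $\theta>0$ with $\eta(\lambda-\theta)>2\beta\theta$. Choose $n$ with $z\asymp e^{-(\lambda-\theta)n}$, and put $z_1=e^{-(\lambda+\theta)n}$. Distinguish the cases $Y\ge z$, $Y\le z_1$ and $z_1<Y<z$. For small $s>0$, \eqref{eq:pupper} with $\beta'=\beta-s^2$ gives
\[
p(Y)\le Cz^{-s}Y^{\beta+s-s^2}+Cz_1^{s}Y^{\beta-s-s^2}+z^{\beta+\eta}z_1^{-\beta}Y^\beta .
\]
By \eqref{eq:moments}, the expectations on $\calS_n$ of the first two terms decay at an exponential rate of at least $\Lambda(\beta)+\theta s+o(s)$. For the third term the rate is at least $\Lambda(\beta)+\eta(\lambda-\theta)-2\beta\theta$. All three rates exceed $\Lambda(\beta)$ when $s$ is small.
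\end{proof}

Set $\rho(\tau)=0$ for words of length $1$. Insert Lemma~\ref{lem:tauber} into Proposition~\ref{prop:comparison}, and apply \eqref{eq:moments} with $\rho_i$ slightly above and slightly below $\rho(\tau_i)$. If $\rho(\tau_i)=a$, use $p_{\tau_i}\le1$ and $\rho_i=a$ for the upper bound. We obtain the cascade relation
\begin{equation}\label{eq:cascade}
\alpha_{\tau_1\tau_2}=\chi\big(4+\rho(\tau_1)+\rho(\tau_2)\big).
\end{equation}

\section{Monochromatic arms in the bulk}\label{sec:mono}

\begin{proposition}\label{prop:mono}
For every $k\ge2$, $\underline\pi_{1^k}(\ep)\ge\ep^{\chi(\kappa/2+(k-1)a)+o(1)}$ as $\ep\to0$.
\end{proposition}

\begin{proof}
Let first $q=4$. Suppose that an open arm crosses $B_2\setminus B_{\ep/2}$ while $B_1\setminus B_\ep$ has no $k$ disjoint open crossings. Then the arm crosses a circuit with at most $k-1$ open cells. Near one of these cells there are four alternating arms, from distance $o(1)$ to a macroscopic distance. The probability of this tends to $0$, since the limiting loops are simple and disjoint. So the claim follows from \eqref{eq:onearm}.

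Now let $q<4$, and work on $H_1$. Fix $\rho>(k-1)a$ and $\alpha>\chi(\kappa/2+\rho)$.

\emph{Step 1: the exploration.} Start with $x=y$ and with a prime end $v$ whose image under $g_0$ is opposite to theirs. Run the exploration towards $v$, parametrised by capacity seen from $0$. It satisfies \eqref{eq:radial} until it separates $v$ from $0$, and $x$ and $y$ are now allowed to meet. Let $\theta$ be the length of the image of the free arc. Let $u$ be the length of the wired arc from $v$ to the tip, and $u'$ that from $v$ to the force point. Thus $u+u'+\theta=2\pi$.

Fix a small $\lambda>0$. Each time that $u=(1+\lambda^2)u'$, exchange the roles of the tip and the force point, and go on exploring from the other end. This is allowed by the Markov property and reversibility. Thus $u\le(1+\lambda^2)u'$ at all times. We kill the exploration when $\min(u,u')$ reaches a small threshold $u_0$. Otherwise we stop it when it hits $\overline B_\ep$. Let $T\le\log(C/\ep)$ be the final time.

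Between two exchanges, $\log(u/u')$ moves by a fixed amount. While $u,u'\ge u_0$, the modulus of continuity of this process is tight uniformly in its starting point. So there are almost surely finitely many exchanges before $T$.

\emph{Step 2: a submartingale.} Consider
\[
N_t=e^{\alpha t}\cdot Z^{h(\rho)}\Big(\sin\frac u2\,\sin\frac{u'}2\Big)^{\rho/\kappa}\cdot\Big(\cos\frac\theta4\Big)^b\cdot e^{\lambda\sin(\theta/4)} .
\]
It is continuous at the exchanges. The factor $\cos(\theta/4)^b$ is the eigenfunction behind the one-arm exponent \cite{LSW,SSW}. Orient the circle so that $u=x-v$ and $\theta=y-x$. Then
\[
d\theta=-\sqrt\kappa\,d\mathsf B+\frac a2\cot\frac\theta2\,dt .
\]
Near $0$ this is a Bessel-type process of dimension $1+2a/\kappa>1$. So its drift is integrable and there is no local time term. The second and third factors of $N$ have relative drifts
\[
-\frac{\rho(\rho+8)}{8\kappa}+\frac{b\rho}4\cot\frac\theta2\cot\frac u2\qquad\text{and}\qquad-\chi(\kappa/2).
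\]
The former is the computation \eqref{eq:drift} without the factor $s(x,y)^b$. Their relative covariation is $\frac{b\rho}8\tan\frac\theta4\cot\frac u2$. Put $\Pi=\cot\frac\theta4\cot\frac u2$. The last factor, together with its covariations, contributes
\[
\frac{\lambda a}{4\theta}-\frac{\lambda\rho}8\,\Pi\sin\frac\theta4+O(\lambda).
\]
We have $2\cot\frac\theta2+\tan\frac\theta4=\cot\frac\theta4$ and $\chi(\kappa/2)+\frac{\rho(\rho+8)}{8\kappa}-\frac{b\rho}8=\chi(\kappa/2+\rho)$. So the relative drift of $N$ is
\begin{equation}\label{eq:subdrift}
\alpha-\chi(\kappa/2+\rho)+\frac\rho8\Big(b-\lambda\sin\frac\theta4\Big)(\Pi-1)+\frac{\lambda a}{4\theta}+O(\lambda).
\end{equation}

Let $m=(u+u')/2=\pi-\theta/2$. Then $\Pi=\tan\frac m2\cot\frac u2$, which is at least $1$ exactly when $u\le u'$. This is the reason for the exchanges. Since $u\le(1+\lambda^2)m$, we have $\cot\frac u2\ge\cot\frac m2-C\lambda^2/m$, and hence $\Pi\ge1-C\lambda^2/\theta$. So \eqref{eq:subdrift} is non-negative for $\lambda$ small, independently of $u_0$ and $\ep$.

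Thus $N$ is a bounded submartingale up to $T$, with $N_0=1$. If the exploration is killed, then $N_T\le C\ep^{-\alpha}u_0^{\rho/\kappa}$, which is at most $1/2$ for $u_0$ small. It follows that
\begin{equation}\label{eq:monomoment}
\bbE\big[Z_T^{h(\rho)}\ind_{\text{not killed}}\big]\ge c\ep^\alpha .
\end{equation}

\emph{Step 3: the arms.} If the exploration is not killed, its tip is on $\partial B_\ep$ and $u\le2u'$. So Lemma~\ref{lem:corridor} applies with $K=1$. With probability at least $3/4$ it provides a domain $U$, carrying an independent $\CLE_\kappa$, and a map $\psi$. Let $F$ be the event that in addition no chain of at most $k-2$ loops of $U$ connects the preimages of $(-\infty,0]$ and $[Z_T,1]$. By Proposition~\ref{prop:boundary} and \eqref{eq:monomoment}, $\bbP[F]\ge c\ep^\alpha$. It remains to show that on $F$, for small $\delta$, the annulus $A=B_{1/C_1}\setminus B_{C_1\ep}$ has $k$ disjoint open crossings.

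Suppose not. Along a subsequence, there is then a circuit $\Xi^\delta$ around the origin in $A$ with at most $k-1$ open cells. It meets the interiors of at most $k-1$ outermost loops of $D^\delta$, and lies within $O(\delta)$ of these interiors. We may assume that each of these loops converges to a loop or to a point.

We claim that at most $k-2$ of the limits are loops of $U$. Every loop met by the exploration touches $\partial D$ or a loop met before the latest exchange. So a finite chain of explored loops joins $\partial D$ to $\overline B_\ep$. By Lemma~\ref{lem:contact}, their discrete versions are linked by single cells. The circuit must enter one of these loops or pass through one of these cells. In the first case the claim holds, since explored loops are not loops of $U$. In the second case, if the claim failed, the limit of the cell would lie on two explored loops and on a loop of $U$. This is excluded by Lemma~\ref{lem:contact}.

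On $F$, therefore, these limits do not connect the preimages of $(-\infty,0]$ and $[Z_T,1]$. So some path in $U$ crosses $\psi^{-1}(Q_{Z_T})$ from end to end while avoiding all the limits and their interiors. By Lemma~\ref{lem:corridor} it crosses $A$, yet it misses $\Xi^\delta$ for small $\delta$. This is a contradiction.

Hence $\underline\pi_{1^k}(C\ep)\ge c\ep^\alpha$. Let $\rho$ decrease to $(k-1)a$ and $\alpha$ to $\chi(\kappa/2+(k-1)a)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exponents}]
Give a pair of consecutive entries the weight $2$ if they differ and $a$ if they agree. For a word $\tau$, let $e(\tau)$ be $\rho(\tau)$ minus the total weight of its consecutive pairs, not counted cyclically. For a polychromatic $\sigma$, define $\hat e(\sigma)$ by $\alpha_\sigma=\chi(w(\sigma)+\hat e(\sigma))$, with a positive argument of $\chi$. This quantity is invariant under cyclic rotation of $\sigma$, and \eqref{eq:cascade} reads
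\[
\hat e(\tau_1\tau_2)=e(\tau_1)+e(\tau_2).
\]
By Proposition~\ref{prop:boundary}, $\rho(1^k)=\rho(0^k)=(k-1)a$, that is, $e(1^k)=e(0^k)=0$.

Any maximal run of equal colours in $\sigma$ may be taken as $\tau_1$ or $\tau_2$. Hence $\hat e(\sigma)$ does not depend on the lengths of the runs. Call it $f_m$ when there are $2m$ runs. Then $f_1=0$, and an alternating word of length $2m-1$ has $e=f_m$. Cutting $101$ out of the alternating sequence of length $2m+2$ gives $f_{m+1}=f_2+f_m$. So it suffices to show that $f_2=0$.

For $q<4$, \eqref{eq:56} gives $\alpha_{10101}=2=\chi(8+a)$, whence $f_2=0$. For $q=4$, $p_{101}(z)$ is the probability that a loop of a $\CLE_4$ in $\bbH$ crosses $Q_z$. By \cite[Sections 4 and 6]{SheW} this is $z^{8/\kappa-1+o(1)}=z^{h(4)+o(1)}$. So $\rho(101)=4$, and again $f_2=0$.

We have shown that $\alpha_\sigma=\chi(w(\sigma))$. To obtain \eqref{eq:poly}, fix a small $\ep$ and cut the annulus into annuli of ratio $\ep$. All but a bounded number of them are large enough for their probabilities to lie between $\frac12\underline\pi_\sigma(\ep)$ and $2\overline\pi_\sigma(\ep)$. By \eqref{eq:QM}, each junction costs a factor bounded independently of $\ep$. Let $R/r\to\infty$ and then $\ep\to0$, using \eqref{eq:exists}.

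For $k=1$, \eqref{eq:mono} is \eqref{eq:onearm}. For $k\ge2$ it follows in the same way from Proposition~\ref{prop:mono} and the inequality
\[
\phi[A_{1^k}(r,R)]\ge c\,\phi[A_{1^k}(r,2m)]\,\phi[A_{1^k}(m,R)].
\]
To prove the latter, add $k$ disjoint open circuits between the scales $m$ and $2m$, using RSW and FKG. Removing $k-1$ cells spares one path from each of the three families, so Menger's theorem gives $k$ disjoint arms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fkg}]
The event $A_{1^j}\cap A_{0^k}$ is the union of the events $A_\sigma$ over the sequences with $j$ ones and $k$ zeros. Since $a\le2$, the weight $w(\sigma)$ is smallest for $\sigma=1^j0^k$. There it equals $s+s'$, where $s=2+(j-1)a$ and $s'=2+(k-1)a$. By Theorem~\ref{thm:exponents} and self-duality, the inequality holds with the exponent
\[
\chi(s+s')-\chi(s+\tfrac a2)-\chi(s'+\tfrac a2)=\frac{(s-\frac a2)(s'-\frac a2)}{4\kappa}=c_{j,k}.
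\]
If $k=1$ or $q=4$, then \eqref{eq:onearm} shows that \eqref{eq:mono} is an equality. This gives the optimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thresholds}]
Let $\tau$ be monochromatic of length $k$. Appending it to $\sigma$ replaces one cyclic pair by $k+1$ pairs, at least one of which is a colour change if the original pair was. So $w(\sigma\tau)\ge w(\sigma)+ka$. Since $w(\sigma)\ge4$, Theorem~\ref{thm:exponents} gives the inequality with the exponent
\[
\chi(4+ka)-\chi(4)-\chi\big(\tfrac\kappa2+(k-1)a\big)=\frac{7\kappa-32}{32}+\frac{(k-1)a}8\ge\frac{7\kappa-32}{32}.
\]
For $(\sigma,\tau)=(10,1)$ every step is an equality, by \eqref{eq:onearm}.

Let $\tau$ be polychromatic. Concatenation replaces two pairs of weight at most $2$ by two pairs of weight at least $a$. So $w(\sigma\tau)\ge w(\sigma)+w(\tau)-4+2a$. The function
\[
(w,w')\mapsto\chi(w+w'-4+2a)-\chi(w)-\chi(w')
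\]
is non-decreasing in each variable on $[4,\infty)^2$. Its value at $(4,4)$ is $(5\kappa-24)/8$, and this value is attained by $(\sigma,\tau)=(10,01)$.

Finally, $\kappa$ is decreasing in $q$. It equals $32/7$ at $q=2+\sqrt2$ and $24/5$ at $q=3$.
\end{proof}

\end{document}
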